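\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pcb}{polynomially $\chi$-bounded}

\title{Graphs of Bounded Induced Matching Treewidth\\ are Polynomially $\chi$-Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph with induced matching treewidth $k$ and clique number $\omega$ has chromatic number at most $27^k\omega^{k(k+13)/2}$. This settles a problem left open by Abrishami, Bria\'nski, Czy\.zewska, McCarty, Milani\v{c}, Rz\k{a}\.zewski and Walczak, who showed that these graphs are $\chi$-bounded. More generally, polynomial $\chi$-boundedness is preserved by tree-decompositions whose adhesion sets touch no large induced matching. Our construction resembles the delayed decompositions which Bourneuf and Thomass\'e introduced for twin-width. We nest up to $\omega$ decompositions of the tree, and obtain a partition of the vertices in which every bag meets at most $2\omega^2$ parts and every part is a small union of simpler graphs.
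\end{abstract}

\section{Introduction}

A large clique is the most visible reason for a graph $G$ to need many colors, but it is far from the only one: the chromatic number $\chi(G)$ can be arbitrarily large when the clique number $\omega(G)$ is two. It is thus natural to ask which structural restrictions tie these two numbers together, and how tightly.

\subsection{Polynomial $\chi$-bounded classes}

A hereditary class of graphs is \emph{$\chi$-bounded} if its members satisfy $\chi(G)\le f(\omega(G))$ for some function $f$, and \emph{\pcb} if some polynomial $f$ works. The second property is strictly stronger, by a construction of Bria\'nski, Davies and Walczak~\cite{BDW}, so it has to be established class by class. We refer to Scott and Seymour~\cite{SS} for a survey.

An early polynomial bound is that of Wagon~\cite{Wagon} for graphs without a large induced matching. Among width parameters, polynomial bounds were obtained for clique-width by Bonamy and Pilipczuk~\cite{BP}, and for twin-width by Bourneuf and Thomass\'e~\cite{BT}, building on a quasi-polynomial bound of Pilipczuk and Soko\l{}owski~\cite{PS}. Among operations, Chudnovsky, Penev, Scott and Trotignon~\cite{CPST} studied substitution and gluing along cliques or along a bounded number of vertices.

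Gluing along arbitrary sets is dangerous. As observed by Seymour~\cite{Seymour}, there are triangle-free graphs of arbitrarily large chromatic number which have a path-decomposition with bipartite bags. In this paper we show that the danger disappears when the gluing sets touch no large induced matching.

\subsection{Induced matching treewidth}

An \emph{induced matching} is a set of disjoint edges, no two of which are joined by an edge. A set of vertices \emph{touches} a matching if it contains an end of each of its edges. The \emph{induced matching treewidth} of $G$ is the least $k$ such that $G$ has a tree-decomposition in which no bag touches an induced matching with $k+1$ edges.

This parameter is due to Yolov~\cite{Yolov}. Many problems are solvable in polynomial time when it is bounded, see~\cite{Yolov,Lima,BFK}. It is bounded for graphs of bounded tree-independence number~\cite{DMS}, hence for chordal graphs and graphs of bounded treewidth, and also for graphs without a large induced matching. These two families are both \pcb, for unrelated reasons. The theorem on twin-width does not apply to them, since split graphs already have unbounded twin-width.

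Lima, Milani\v{c}, Mur\v{s}i\v{c}, Okrasa, Rz\k{a}\.zewski and \v{S}torgel~\cite{Lima} conjectured that bounded induced matching treewidth implies $\chi$-boundedness. This was proved by Abrishami, Bria\'nski, Czy\.zewska, McCarty, Milani\v{c}, Rz\k{a}\.zewski and Walczak~\cite{ABC}.

\begin{theorem}[\cite{ABC}]
For every $k$, the class of graphs with induced matching treewidth at most $k$ is $\chi$-bounded.
\end{theorem}

They left open whether the bound can be made polynomial. Since then, their companion result on graphs without a large induced biclique has been sharpened and extended~\cite{AMR,NW}, and Nikabadi and Rz\k{a}\.zewski~\cite{NR} have proved $\chi$-boundedness for the larger classes of bounded sim-width. To our knowledge, the polynomial question has remained open. We answer it.

\begin{theorem}\label{th:main}
Every graph with induced matching treewidth at most $k$ and clique number $\omega$ has chromatic number at most $27^k\omega^{k(k+13)/2}$.
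\end{theorem}

The proof only needs the matching condition on the \emph{adhesion sets}, that is, the intersections of adjacent bags. We call a tree-decomposition a \emph{$(k,b)$-decomposition} if every bag induces a graph of chromatic number at most $b$, and no adhesion set touches an induced matching with $k+1$ edges.

\begin{theorem}\label{th:glue}
Every graph with a $(k,b)$-decomposition and clique number $\omega$ has chromatic number at most $27^k\,b\,\omega^{k(k+9)/2}$.
\end{theorem}

Hence the bags can be taken from any \pcb\ class, for instance a class of bounded twin-width, and the glued graphs are still \pcb. The adhesion sets may contain arbitrarily large stable sets.

\subsection{Overview of the proof}

Our proof resembles that of Bourneuf and Thomass\'e~\cite{BT} in two respects. The first is the \emph{delay}. They decompose a graph along a tree so that every adjacency is decided two levels below a common ancestor, which lets them treat odd and even levels separately. The second is that the pieces are simpler than the graph, because an obstruction inside a piece can be enlarged using vertices outside it. Their setting is a vertex ordering and their obstructions are almost mixed minors. Ours are a tree-decomposition and induced matchings, so none of their statements can be applied directly.

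Root the tree, and say that a vertex is born at the highest node whose bag contains it. A vertex $u$ \emph{misses} a non-neighbour $v$ if $v$ is born after $u$, in a bag containing $u$. Apart from a single bag, the vertices missed by $u$ induce a graph with a smaller value of $k$, since their matchings can be enlarged by an edge at $u$. This is a localized form of the argument of Wagon~\cite{Wagon}.

We now cut the tree into regions. Each region has a few \emph{guards}, chosen among the vertices born in the previous region so that no vertex of that region outlives them, and it extends as far down as its guards do. Edges then only join equal or consecutive regions, which is our delay. The vertices of a region that are missed by a guard form one part, colored by induction on $k$. On the other vertices we repeat the construction inside the region. Guards of nested regions form cliques, so the nesting has depth at most $\omega$.

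Separating odd and even regions at every depth would cost a factor $2^\omega$. The main new point is how to avoid this. We let the guards of a region represent \emph{each} part created in the previous region, at all depths. Two parts of the same depth and parity that meet a common bag then have adjacent representatives, so a bag meets at most $2\omega^2$ parts. This in turn keeps the number of guards small. Counting color classes through cliques of representatives is reminiscent of the on-line chain partition algorithm of Felsner~\cite{Felsner}.

\subsection{Future directions}

The degree of our polynomial is quadratic in $k$, and the lower bound in Section~\ref{sec:more} is linear in $k$. We do not know the right order. The only obstacle to a linear degree in our proof is the size of the covers in Lemma~\ref{lem:cover}.

The delayed partition does not refer to matchings, and may be useful for other tree-decompositions. Natural candidates are the induced packing parameters considered in~\cite{NR}. It would also be interesting to know whether graphs of bounded mim-width are \pcb.

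\section{First operation: Delayed partition}\label{sec:delay}

Graphs are finite and simple, and we write $\chi(X)$ for $\chi(G[X])$. A \emph{tree-decomposition} $(T,\beta)$ of $G$ assigns a \emph{bag} $\beta(t)\subseteq V(G)$ to every node $t$ of a tree $T$. Every edge must lie in some bag, and for every vertex $v$ the nodes whose bags contain $v$ must form a non-empty subtree $T_v$.

The tree $T$ is always rooted. A node is its own ancestor and its own descendant, whereas the words \emph{above} and \emph{below} are strict. The root of a subtree is its highest node. An \emph{exit} of a subtree $R$ is a node outside $R$ whose parent is in $R$. No descendant of an exit lies in $R$, so a descendant of the root of $R$ which is not in $R$ is a descendant of exactly one exit.

The root of $T_v$ is denoted by $\tau(v)$, and we say that $v$ is \emph{born} at $\tau(v)$. We constantly use the following fact: a vertex $v\in\beta(t)$ is born at an ancestor of $t$, and belongs to every bag on the path from $\tau(v)$ to $t$. We denote by $\sigma(t)$ the set of vertices of $\beta(t)$ born above $t$. This is the adhesion set between $t$ and its parent, and it is empty at the root.

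We need two more notions. The set of vertices \emph{missed} by $u$ is
\[
M(u)=\{v\in V(G): u\in\sigma(\tau(v))\text{ and }uv\notin E(G)\}.
\]
Given a node $t$ and $A\subseteq\sigma(t)$, a \emph{cover of $A$ at $t$} is a subset $C\subseteq A$ such that every descendant of $t$ whose bag meets $A$ has a bag meeting $C$. The \emph{cover number} of $(T,\beta)$ is the least $s$ such that all such pairs $(t,A)$ have a cover of size at most $s$.

Throughout this section, $G$ has clique number at most $\omega$ and $(T,\beta)$ has cover number at most $s$. We partition $V(G)$ by a recursive procedure. A \emph{call} takes as input a subtree $R$ of $T$ and a set $X$ of vertices born in $R$. It creates objects called \emph{epochs}, the first of which starts at the root of $R$. An epoch $E$ starting at a node $r_E$ is processed as follows.

\begin{enumerate}
\item \emph{Guards.} If $E$ is the first epoch of the call, let $S_E=\emptyset$. Otherwise, $E$ was started in Step~6 by an epoch $E^-$ of the same call, its \emph{predecessor}. Let $S_E$ be the union of the sets $S(F,r_E)$ of Step~4, where $F$ ranges over $E^-$ and all the epochs created, at any depth, during Step~5 of $E^-$.

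\item \emph{Region.} Let $R_E$ consist of $r_E$ and of the descendants of $r_E$ in $R$ whose bags meet $S_E$.

\item \emph{Part.} Let $X_E$ be the set of vertices of $X$ born in $R_E$. Let $P_E$ consist of the vertices of $X_E$ which are born at $r_E$ or belong to $M(g)$ for some $g\in S_E$. Let $Y_E=X_E\setminus P_E$.

\item \emph{Covers.} For every exit $e$ of $R_E$ in $T$, fix a cover $C(E,e)$ of $P_E\cap\sigma(e)$ at $e$, of size at most $s$. For every descendant $t$ of $e$, let $S(E,t)=C(E,e)\cap\beta(t)$. For the nodes $t$ which are not descendants of an exit, let $S(E,t)=\emptyset$.

\item \emph{Recursion.} If $Y_E\neq\emptyset$, run the call $(R_E,Y_E)$.

\item \emph{Continuation.} Start a new epoch of the present call at every exit of $R_E$ which belongs to $R$.
\end{enumerate}

We have $S(E,t)\subseteq P_E\cap\sigma(t)$ for all $t$, hence $S_E\subseteq X\cap\sigma(r_E)$. It follows that $R_E$ is a subtree with root $r_E$, and that the regions of one call partition $R$. The first epoch of a call has a region with one node and an empty set $Y_E$, and every other region is a proper subtree of $R$. So the procedure terminates.

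We run the call $(T,V(G))$. The sets $P_E$, over all epochs of all calls, partition $V(G)$, some of them being empty. We call this the \emph{delayed partition}.

The epochs of the initial call have \emph{depth} $1$. Those of the call made by an epoch $E$ are the \emph{children} of $E$, and their depth is that of $E$ plus one. An epoch $F$ is \emph{inside} $E$ if it is obtained from $E$ by passing to a child zero or more times. In that case $R_F\subseteq R_E$, and moreover
\begin{equation}\label{eq:inside}
X_F\cup S_F\subseteq Y_E\qquad\text{if $F$ is inside $E$ and $F\neq E$.}
\end{equation}
By induction on the depth, distinct epochs of the same depth have disjoint regions. Finally, the first epoch of a call is \emph{even}, and every other epoch has the \emph{parity} opposite to that of its predecessor.

Our first two lemmas record what the covers and the guards achieve.

\begin{lemma}\label{lem:alive}
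Let $E$ be an epoch and let $t\notin R_E$ be a descendant of $r_E$. If $P_E$ meets $\beta(t)$, then $S(E,t)\neq\emptyset$. Moreover, $S(E,t')\subseteq S(E,t)$ for every descendant $t'$ of $t$.
\end{lemma}

\begin{proof}
Let $e$ be the exit of $R_E$ which is an ancestor of $t$. A vertex of $P_E\cap\beta(t)$ is born at an ancestor of $t$ lying in $R_E$, hence above $e$, so it belongs to $P_E\cap\sigma(e)$. The first statement follows since $C(E,e)$ is a cover. For the second, a vertex of $C(E,e)\cap\beta(t')$ lies in every bag between $e$ and $t'$, in particular in $\beta(t)$.
\end{proof}

\begin{lemma}\label{lem:adjacent}
Let $E$ be an epoch. If $g\in S_E$ and $v\in Y_E$ lie in a common bag, then $gv$ is an edge.
\end{lemma}

\begin{proof}
Let $g,v\in\beta(t)$. The node $\tau(v)$ is in $R_E$ and is an ancestor of $t$, so it lies on the path from $r_E$ to $t$. As $g$ is born above $r_E$, we get $g\in\sigma(\tau(v))$. Since $v\notin P_E$, we have $v\notin M(g)$, and so $gv$ is an edge.
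\end{proof}

\begin{lemma}\label{lem:depth}
Every epoch $E$ with $P_E\neq\emptyset$ has depth at most $\omega$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_d=E$ be the epochs which $E$ is inside, where $E_i$ has depth $i$. Pick $g_d\in P_E$ and let $t=\tau(g_d)$. For $i<d$ we have $g_d\in Y_{E_i}$ by~\eqref{eq:inside}, so $t$ is a node of $R_{E_i}$ other than its root. Hence there exists $g_i\in S_{E_i}\cap\beta(t)$. For $i<j\le d$, we have $g_j\in Y_{E_i}$ by~\eqref{eq:inside}, so $g_ig_j$ is an edge by Lemma~\ref{lem:adjacent}. Thus $g_1,\dots,g_d$ form a clique.
\end{proof}

The next lemma expresses the delay: a part can survive into the next region, but no further, and it is represented among the guards for as long as it survives.

\begin{lemma}\label{lem:delay}
Let $E',F'$ be epochs of the same call, with $r_{E'}$ above $r_{F'}$. Let $t$ be a descendant of $r_{F'}$, and let $E$ be an epoch inside $E'$ such that $P_E$ meets $\beta(t)$. Then $E'$ is the predecessor of $F'$, and $\emptyset\neq S(E,t)\subseteq S_{F'}$.
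\end{lemma}

\begin{proof}
As $r_{F'}\notin R_{E'}$, some exit $e$ of $R_{E'}$ is an ancestor of $r_{F'}$. The node $e$ lies between $r_{E'}$ and $r_{F'}$, so it is in the input tree of the call. Therefore an epoch $E''$ with predecessor $E'$ starts at $e$.

A vertex of $P_E\cap\beta(t)$ is born at an ancestor of $t$ which lies in $R_E\subseteq R_{E'}$, hence above $e$. So $e$, $r_{F'}$ and $t$ are descendants of $r_E$ outside $R_E$. By Lemma~\ref{lem:alive} and Step~1,
\[
\emptyset\neq S(E,t)\subseteq S(E,r_{F'})\subseteq S(E,e)\subseteq S_{E''}.
\]
In particular $\beta(r_{F'})$ meets $S_{E''}$, and so $r_{F'}\in R_{E''}$. The regions of a call are disjoint, hence $E''=F'$.
\end{proof}

We come to the key property of the delayed partition.

\begin{lemma}\label{lem:count}
Every bag meets at most $2\omega^2$ parts.
\end{lemma}

\begin{proof}
Fix a node $t$. For every epoch $E$ such that $P_E$ meets $\beta(t)$, choose a representative $\rho_E\in P_E\cap\beta(t)$, taking it in $S(E,t)$ whenever this set is non-empty. Note that $r_E$ is an ancestor of $t$.

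Let $E,F$ be two distinct such epochs with the same depth and the same parity. We show that $\rho_E\rho_F$ is an edge. Consider the least depth at which $E$ and $F$ are inside different epochs, and call these epochs $E'$ and $F'$. They belong to the same call. Their roots are distinct ancestors of $t$, and by symmetry we may assume that $r_{E'}$ is above $r_{F'}$.

By Lemma~\ref{lem:delay}, $E'$ is the predecessor of $F'$, and $\rho_E\in S_{F'}$. Since $E'$ and $F'$ have opposite parities while $E$ and $F$ do not, the depth of $E'$ and $F'$ is smaller than that of $E$ and $F$. So $F\neq F'$, and $\rho_F\in Y_{F'}$ by~\eqref{eq:inside}. Both representatives lie in $\beta(t)$, so they are adjacent by Lemma~\ref{lem:adjacent}.

Hence at most $\omega$ parts of a given depth and parity meet $\beta(t)$. By Lemma~\ref{lem:depth}, there are at most $2\omega$ choices of depth and parity.
\end{proof}

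We can now color the graph.

\begin{theorem}\label{th:delayed}
Let $G$ be a graph with clique number at most $\omega$, and let $(T,\beta)$ be a tree-decomposition of $G$ with cover number at most $s$. If $\chi(\beta(t))\le b$ for every node $t$ and $\chi(M(u))\le m$ for every vertex $u$, then
\[
\chi(G)\le 3\omega^2\,(b+2\omega^2sm).
\]
\end{theorem}

\begin{proof}
The set $S_E$ is a union of sets $S(F,r_E)$. Each of them has size at most $s$, and is empty unless $P_F$ meets $\beta(r_E)$. By Lemma~\ref{lem:count}, $|S_E|\le 2\omega^2s$. Since $P_E$ is contained in $\beta(r_E)\cup\bigcup_{g\in S_E}M(g)$, we get
\[
\chi(P_E)\le b+2\omega^2sm.
\]

It remains to assign one of $3\omega^2$ disjoint palettes to every non-empty part, so that parts joined by an edge get different palettes. List these parts by non-decreasing distance from $r_E$ to the root of $T$. Suppose that $P_F$ comes before $P_E$ and that an edge joins them. Then some bag $\beta(t)$ meets both parts. The nodes $r_F$ and $r_E$ are ancestors of $t$, and by the choice of the order $r_F$ is an ancestor of $r_E$. Let $v\in P_F\cap\beta(t)$.
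\begin{itemize}
\item If $\tau(v)$ is an ancestor of $r_E$, then $P_F$ meets $\beta(r_E)$. By Lemma~\ref{lem:count}, this holds for at most $2\omega^2$ epochs $F$.
\item Otherwise $r_E$ lies on the path from $r_F$ to $\tau(v)$, so $r_E\in R_F$. This holds for at most one epoch of each depth, and $E$ is one of them. By Lemma~\ref{lem:depth}, there are at most $\omega-1$ such epochs $F\neq E$ with a non-empty part.
\end{itemize}
Thus $P_E$ is joined to fewer than $3\omega^2$ earlier parts, and the palettes can be assigned greedily.
\end{proof}

\section{Second operation: Extending a matching}\label{sec:matching}

We now bound the parameters $s$ and $m$ of Theorem~\ref{th:delayed} for a $(k,b)$-decomposition. Both bounds use edges which go to the bottom of a subtree $T_u$, so we first make sure that these edges exist.

A \emph{leaf} of $T_u$ is a node of $T_u$ with no child in $T_u$. A tree-decomposition is \emph{tight} if, for every vertex $u$ and every leaf $\ell\neq\tau(u)$ of $T_u$, some neighbour of $u$ is born at $\ell$.

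\begin{lemma}\label{lem:tight}
A graph with a $(k,b)$-decomposition has a tight $(k,b)$-decomposition.
\end{lemma}

\begin{proof}
Suppose that $\ell\neq\tau(u)$ is a leaf of $T_u$ at which no neighbour of $u$ is born. Every neighbour of $u$ in $\beta(\ell)$ then lies, together with $u$, in the bag of the parent of $\ell$. So removing $u$ from $\beta(\ell)$ leaves a tree-decomposition. Bags and adhesion sets only shrink, and we repeat this as long as possible.
\end{proof}

The bound on the cover number comes from the standard observation that private neighbours give induced matchings. We use the theorem of Erd\H{o}s and Szekeres~\cite{ES}: a graph with clique number at most $\omega$ and no stable set of size $k+1$ has fewer than $\binom{\omega+k}{k}$ vertices.

\begin{lemma}\label{lem:cover}
If $G$ has clique number at most $\omega$, then every tight $(k,b)$-decomposition of $G$ has cover number less than $\binom{\omega+k}{k}$.
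\end{lemma}

\begin{proof}
Let $A\subseteq\sigma(t)$, and let $C$ be an inclusion-wise minimal cover of $A$ at $t$. By minimality, every $x\in C$ has a descendant $p_x$ of $t$ such that $\beta(p_x)\cap C=\{x\}$. Since $C\subseteq\beta(t)$, no vertex of $C\setminus\{x\}$ lies in the bag of a descendant of $p_x$. We may therefore move $p_x$ down and assume that it is a leaf of $T_x$. As $x$ is born above $t$, tightness gives a neighbour $y_x$ of $x$ born at $p_x$.

Let $x,x'\in C$ be distinct. The node $p_{x'}$ is not a descendant of $p_x$, since its bag contains $x'$, and symmetrically $p_x$ is not a descendant of $p_{x'}$. The subtree $T_{y_x}$ consists of descendants of $p_x$, so it is disjoint from both $T_{x'}$ and $T_{y_{x'}}$. Hence $y_x$ is distinct from, and not adjacent to, $x'$ and $y_{x'}$.

It follows that for every stable set $I\subseteq C$, the edges $xy_x$ with $x\in I$ form an induced matching touched by $\sigma(t)$. So $|I|\le k$, and the theorem of Erd\H{o}s and Szekeres bounds $|C|$.
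\end{proof}

The next lemma is the reduction from $k$ to $k-1$.

\begin{lemma}\label{lem:reduce}
Let $k\ge1$, let $(T,\beta)$ be a tight $(k,b)$-decomposition of $G$, and let $u$ be a vertex. Then $M(u)$ is the union of a subset of a bag and of a set $Z$ such that $G[Z]$ has a $(k-1,b)$-decomposition.
\end{lemma}

\begin{proof}
If $T_u$ has a single node, then $M(u)$ is empty. Otherwise, choose a leaf $\ell$ of $T_u$ and a neighbour $y$ of $u$ born at $\ell$. Let $Z=M(u)\setminus\beta(\ell)$. The set $Z$ contains neither $u$ nor $y$, and it contains no neighbour of $u$.

Suppose that some $v\in Z$ is adjacent to $y$. Then $v\in\beta(t)$ for a descendant $t$ of $\ell$. The node $\tau(v)$ is an ancestor of $t$ and belongs to $T_u$. As no node below $\ell$ is in $T_u$, the node $\tau(v)$ is an ancestor of $\ell$. Hence $v\in\beta(\ell)$, a contradiction. So there is no edge between $Z$ and $\{u,y\}$.

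Give every node $t$ of $T_u$ the bag $\beta(t)\cap Z$. Every vertex of $Z$ is born in $T_u$, and two adjacent vertices both lie in the bag where the later one is born. So this is a tree-decomposition of $G[Z]$, and its bags have chromatic number at most $b$. Its adhesion sets are the sets $\sigma(t)\cap Z$ with $t\in T_u\setminus\{\tau(u)\}$, and for such a node $t$ we have $u\in\sigma(t)$. If $\sigma(t)\cap Z$ touched an induced matching of $G[Z]$ with $k$ edges, then adding $uy$ would give an induced matching of $G$ with $k+1$ edges touched by $\sigma(t)$. This is impossible.
\end{proof}

\section{Polynomial $\chi$-boundedness for bounded induced matching treewidth}

We first combine the two operations.

\begin{proof}[Proof of Theorem~\ref{th:glue}]
The statement is clear for edgeless graphs. Fix $\omega\ge2$ and $b\ge1$, and let
\[
f_k=27^k\,b\,\omega^{k(k+9)/2},
\qquad\text{so that}\qquad f_0=b\quad\text{and}\quad f_k=27\,\omega^{k+4}f_{k-1}.
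\]
We show by induction on $k$ that $\chi(G)\le f_k$ for every graph $G$ with a $(k,b)$-decomposition and clique number at most $\omega$.

If $k=0$, no adhesion set contains an end of an edge. Every non-isolated vertex thus lies in exactly one bag. So every component of $G$ is contained in a bag, and $\chi(G)\le b$.

Let $k\ge1$. By Lemma~\ref{lem:tight} we may assume that the decomposition is tight. By Lemma~\ref{lem:cover}, its cover number is less than
\[
\binom{\omega+k}{k}=\prod_{i=1}^k\Big(1+\frac{\omega}{i}\Big)\le(\omega+1)\,\omega^{k-1}\le2\omega^k.
\]
By Lemma~\ref{lem:reduce} and induction, $\chi(M(u))\le b+f_{k-1}\le2f_{k-1}$ for every vertex $u$. Theorem~\ref{th:delayed} now gives
\[
\chi(G)\le3\omega^2\big(b+8\omega^{k+2}f_{k-1}\big)\le27\,\omega^{k+4}f_{k-1}=f_k.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:closure}
Let $\mathcal C$ be a \pcb\ class and let $k$ be an integer. Consider the graphs having a tree-decomposition whose bags induce members of $\mathcal C$ and whose adhesion sets touch no induced matching with $k+1$ edges. These graphs form a \pcb\ class.
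\end{corollary}

\begin{proof}
The class is hereditary, since we can restrict the decomposition to an induced subgraph. Let $p$ be a non-decreasing polynomial bound for $\mathcal C$, and apply Theorem~\ref{th:glue} with $b=p(\omega)$.
\end{proof}

For induced matching treewidth, the bags are handled by the following result.

\begin{theorem}[Wagon~\cite{Wagon}]\label{th:wagon}
A graph with clique number $\omega$ and no induced matching with $k+1$ edges has chromatic number at most $\omega^{2k}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take a tree-decomposition in which no bag touches an induced matching with $k+1$ edges. No bag contains such a matching, so every bag has chromatic number at most $\omega^{2k}$ by Theorem~\ref{th:wagon}. Every adhesion set is a subset of a bag, so this is a $(k,\omega^{2k})$-decomposition. Theorem~\ref{th:glue} gives the bound $27^k\omega^{2k+k(k+9)/2}=27^k\omega^{k(k+13)/2}$.
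\end{proof}

\section{More on the bounds}\label{sec:more}

We close with two remarks on what cannot be improved. First, the degree of the polynomial in Theorem~\ref{th:main} has to grow with $k$.

\begin{proposition}
For every $k\ge2$ there are $c_k>0$ and graphs with induced matching treewidth at most $k$ and arbitrarily large clique number $\omega$, whose chromatic number is at least $c_k(\omega/\log\omega)^{(k+2)/2}$.
\end{proposition}

\begin{proof}
By a theorem of Spencer~\cite{Spencer}, for every large $w$ there is a graph with $\Omega_k\big((w/\log w)^{(k+2)/2}\big)$ vertices, no clique of size $w$ and no stable set of size $k+1$. It has no induced matching with $k+1$ edges, so a single bag shows that its induced matching treewidth is at most $k$. Every color class has at most $k$ vertices. Finally, its clique number tends to infinity with $w$ by Ramsey's theorem.
\end{proof}

Second, the hypothesis on missed vertices cannot be dropped from Theorem~\ref{th:delayed}, nor the hypothesis on adhesion sets from Theorem~\ref{th:glue}. We recall the example used by Seymour~\cite{Seymour}. The shift graph has as vertices the pairs $(i,j)$ with $1\le i<j\le n$, and $(i,j)$ is adjacent to $(j,l)$. It is triangle-free and its chromatic number tends to infinity with $n$. The bags $\{(i,j):i\le t\le j\}$, for $t=1,\dots,n$, form a path-decomposition. They are bipartite, since every edge inside the bag of $t$ joins some $(i,t)$ to some $(t,l)$. Rooted at $t=1$, this decomposition has cover number at most $1$, as a non-empty set is covered by a pair with the largest second coordinate. So neither the chromatic number of the bags nor the cover number controls $\chi$ without a condition on the vertices that are missed.

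\end{document}
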